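\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
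\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Kempf--Ness correspondence for taming symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamiltonian actions on complex manifolds whose symplectic form tames the complex structure but need not be compatible with it. In this setting there is in general no Kempf--Ness function. We show that the full Kempf--Ness correspondence nevertheless holds, which answers a question of Apostolov, Pym and Streets. For compact manifolds, and for linear actions, we prove that the moment map flow converges and that its limit is unique up to the compact group. We also prove the sharp moment--weight inequality and the Hilbert--Mumford criteria for semistability and polystability. The flow defines a stratification by complex submanifolds, and both the strata and the complex orbit of the limit depend only on the equivariant cohomology class of the form. As applications we identify tamed symplectic quotients of projective manifolds with GIT quotients, and we extend King's theorem to a family of non-variational equations for representations of quivers.
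\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to extend the relationship between moment maps and stability from K\"ahler forms to taming symplectic forms. We begin with the question. Let $K$ be a compact Lie group whose complexification $G$ acts holomorphically on a complex manifold $(X,J)$. Let $\omega$ be a $K$-invariant symplectic form with moment map $\mu$, and suppose that $\omega$ \emph{tames} $J$, i.e.\ $\omega(v,Jv)>0$ for all $v\neq0$. Which $G$-orbits contain a zero of $\mu$, and are they the polystable orbits of geometric invariant theory?

When $\omega$ is K\"ahler the answer is classical. In the algebraic case it is the theorem of Kempf and Ness \cite{KN}. Kirwan \cite{Kir} and Ness \cite{Ness} extended it to unstable orbits by relating the gradient flow of $|\mu|^2$ to the optimal destabilizing subgroups of Kempf \cite{Kem} and Hesselink \cite{Hes}. For general K\"ahler manifolds, quotients were constructed in \cite{HL,Sja95}, and numerical criteria were proved in \cite{Tel,BT,Mun}. The book \cite{GRS} derives the theory in the compact case from the gradient flow, building on the work of Chen and Sun \cite{CS}.

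Taming forms appear when an infinite-dimensional moment map problem is reduced to a finite-dimensional slice which is not holomorphic. This happens in the work of Apostolov, Pym and Streets \cite{APS} on generalized K\"ahler metrics of constant scalar curvature. Following Delloque and Dervan--McCarthy--Sektnan (see the references in \cite{APS}), they use the moment map flow to find zeros of $\mu$ in polystable orbits near the origin of a representation. They observe that one direction of the Kempf--Ness correspondence also holds for taming forms on projective space, and they ask whether the full correspondence extends from the compatible to the tamed setting. Two other non-K\"ahler extensions are close to this one. Tolman and Watts \cite{TW} treat slices and reduction for tamed circle actions, and Hu and Wang \cite{HuW} treat moment maps of Hermitian forms which need not be closed.

The obstacle is the following. In the K\"ahler case, the restriction of $\mu$ to an orbit is the gradient of a convex function on the symmetric space $K\backslash G$, the Kempf--Ness function. The same is true for circle actions and for forms of type $(1,1)$. For a general taming form the corresponding vector field is not a gradient (Remarks~\ref{rem:curl} and~\ref{rem:killing}). It is, however, \emph{monotone} in the sense of \cite{Nem}, and so its flow does not increase distances. We show that this property, combined with the \L ojasiewicz inequality, can replace the Kempf--Ness function throughout.

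We now describe the results in more detail. They hold whenever $X$ is compact, and also when $X$ is a representation of $G$ and $\omega$ has constant coefficients; Definition~\ref{def:admissible} isolates the two properties that we use. The \emph{moment map flow} is
\begin{equation}\label{eq:flow}
\dot x=-J\,\mu(x)_X(x),
\end{equation}
and the \emph{weight} of $x\in X$ in the direction $\xi\in\fk$ is
\begin{equation}\label{eq:weight}
\lambda(x,\xi):=\lim_{s\to\infty}\langle\mu(e^{is\xi}x),\xi\rangle\in\R\cup\{+\infty\}.
\end{equation}
Our first result (Theorems~\ref{thm:flow} and~\ref{thm:weight}) describes the limit of the flow.

\begin{theorem}
The flow line of \eqref{eq:flow} through any $x\in X$ converges to a point $x_\infty$, and $Kx_\infty$ depends only on $Gx$. Moreover
\[
|\mu(x_\infty)|=\inf_{g\in G}|\mu(gx)|=\max\Big\{0,\ \sup_{|\xi|=1}-\lambda(x,\xi)\Big\}.
\]
If this number is positive, then the supremum is attained at a unique $\xi$.
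\end{theorem}

The second result (Theorem~\ref{thm:KN}) is the correspondence itself. Let $X^{ss}$ be the set of points whose orbit closure meets $\mu^{-1}(0)$.

\begin{theorem}
The set $X^{ss}$ is open, and $x\in X^{ss}$ if and only if $\lambda(x,\xi)\ge0$ for all $\xi$. An orbit meets $\mu^{-1}(0)$ if and only if it is a closed orbit in $X^{ss}$, and this too is characterized by a Hilbert--Mumford criterion. The inclusion of $\mu^{-1}(0)$ induces a homeomorphism from $\mu^{-1}(0)/K$ to the space of orbit closure equivalence classes in $X^{ss}$.
\end{theorem}

The third result (Theorems~\ref{thm:strata} and~\ref{thm:compare}) concerns all orbits, including the unstable ones.

\begin{theorem}
The sets $S_\beta=\{x:\mu(x_\infty)\in\Ad(K)\beta\}$ are $G$-invariant locally closed complex submanifolds of $X$. These strata, the polystable orbits, and the orbit $Gx_\infty$ for each $x$ depend only on the equivariant cohomology class of $(\omega,\mu)$.
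\end{theorem}

The proofs of these theorems make no use of a K\"ahler metric on $X$. In particular they are independent of the question of Streets and Tian \cite{ST}, whether a compact complex manifold with a taming form must be K\"ahler. We treat the quotient as a topological space, and we do not construct a complex structure on it outside the algebraic cases.

The last section contains two applications. In Section~\ref{subsec:proj} we specialize to projective manifolds, which includes the setting of the question in \cite{APS}. In Section~\ref{subsec:quiver} we show that King's criterion \cite{King} for representations of a doubled quiver is unchanged when an arbitrary multiple of the complex moment map is mixed into the real moment map equation.

\section{Preliminaries}\label{sec:prelim}

This section fixes conventions and introduces the vector field that takes the place of the Kempf--Ness function.

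\subsection{Tame Hamiltonian actions}

Let $K$ be a compact Lie group. We fix an invariant inner product on its Lie algebra $\fk$, and use it to identify $\fk^*$ with $\fk$. The complexification $G$ has Lie algebra $\fg$, and $(k,\eta)\mapsto ke^{i\eta}$ is a diffeomorphism $K\times\fk\to G$. Suppose that $G$ acts holomorphically on a complex manifold $(X,J)$. We write $\zeta_X$ for the vector field generated by $\zeta\in\fg$, so that $(i\zeta)_X=J\zeta_X$.

A \emph{tame Hamiltonian structure} is a pair $(\omega,\mu)$, where $\omega$ is a $K$-invariant symplectic form taming $J$, and $\mu:X\to\fk$ is a $K$-equivariant map such that $\mu^\xi:=\langle\mu,\xi\rangle$ satisfies $d\mu^\xi=\omega(\xi_X,\cdot)$. The formula $|v|^2:=\omega(v,Jv)$ defines a $K$-invariant Hermitian metric on $X$, and
\begin{equation}\label{eq:monotone}
\frac{d}{ds}\mu^\xi(e^{is\xi}x)=|\xi_X(e^{is\xi}x)|^2 .
\end{equation}
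Hence the limit \eqref{eq:weight} exists, and it is a supremum over $s$. In particular $\lambda$ is lower semicontinuous on $X\times\fk$. It is also $K$-invariant, and positively homogeneous in $\xi$.

\begin{lemma}\label{lem:zeros}
If $\mu(z)=\mu(ke^{i\eta}z)=0$, then $\eta_X(z)=0$. Consequently $Gz\cap\mu^{-1}(0)=Kz$, and the stabilizer $G_z$ is the complexification of $K_z$.
\end{lemma}

\begin{proof}
The function $\mu^\eta(e^{is\eta}z)$ vanishes at $s=0$ and at $s=1$, so the first claim follows from \eqref{eq:monotone}. Then $ke^{i\eta}z=kz$, which gives the other two.
\end{proof}

\begin{definition}\label{def:admissible}
A tame Hamiltonian structure is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] For all $x\in X$ and $C>0$, the set $\{y\in Gx:|\mu(y)|\le C\}$ is relatively compact in $X$.
\item[(A2)] If $\lambda(x,\xi)<\infty$, then $\{e^{is\xi}x:s\ge0\}$ is relatively compact in $X$.
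\end{itemize}
\end{definition}

Both conditions are trivial when $X$ is compact. To treat linear actions, and again in Section~\ref{sec:KN}, we use the classical Hilbert--Mumford theorem in the following form (see \cite{Bir,Kem}).

\begin{itemize}
\item[(HM)] Let $N$ be a unitary representation of a compact Lie group $L$. If every homogeneous polynomial of positive degree which is invariant under the identity component of $L^\C$ vanishes at $v\in N$, then there is $\eta\in\operatorname{Lie}(L)$ with $e^{is\eta}v\to0$ as $s\to\infty$.
\end{itemize}

For K\"ahler forms, property (A1) in the next lemma is due to Sjamaar \cite[Lemma 4.10]{Sja98}.

\begin{lemma}\label{lem:linear}
Let $X$ be a complex representation of $G$, let $\omega$ be a $K$-invariant taming form with constant coefficients, and let $\alpha\in\fk$ be fixed by $K$. Set $\mu^\xi(x)=\frac12\omega(\xi x,x)-\langle\alpha,\xi\rangle$. Then $(\omega,\mu)$ is an admissible tame Hamiltonian structure.
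\end{lemma}

\begin{proof}
Invariance of $\omega$ shows that $\mu$ and $\mu_0:=\mu+\alpha$ are moment maps. Write $x=\sum x_j$, where $x_j$ is an eigenvector of the Hermitian operator $i\xi$ with eigenvalue $a_j$, and the $a_j$ are distinct. The right side of \eqref{eq:monotone} is $\sum a_j^2e^{2a_js}|x_j|^2$. If $\lambda(x,\xi)<\infty$, then this is integrable on $[0,\infty)$. So no $a_j$ is positive and $e^{is\xi}x$ converges, which proves (A2).

Suppose that $y_n\in Gx$, that $\mu(y_n)$ is bounded, and that $|y_n|\to\infty$. We may assume that $y_n/|y_n|\to u$. Then $\mu_0(u)=0$, and all homogeneous invariants of positive degree vanish at $u$. By (HM) there is $\xi$ with $e^{is\xi}u\to0$. The function $\mu_0^\xi(e^{is\xi}u)$ vanishes at $s=0$ and tends to $0$ as $s\to\infty$, so $\xi u=0$ by \eqref{eq:monotone}. Then $u=0$, contradicting $|u|=1$. This proves (A1).
\end{proof}

\emph{From now on $(\omega,\mu)$ is an admissible tame Hamiltonian structure on $X$.}

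\subsection{A monotone vector field on the symmetric space}

We recall some standard facts about $M:=K\backslash G$ (see \cite[II.10]{BH} and the appendices of \cite{GRS}). Write $[g]=Kg$, and for $\xi\in\fk$ let $[g,\xi]$ be the velocity of $s\mapsto[e^{is\xi}g]$ at $s=0$. Then $[kg,\Ad_k\xi]=[g,\xi]$ for $k\in K$. With the metric $|[g,\xi]|=|\xi|$, the space $M$ is complete, simply connected and nonpositively curved, and $G$ acts on the right by isometries. The geodesics are the curves $s\mapsto[e^{is\xi}g]$. If $g(t)$ satisfies $\dot gg^{-1}\in i\fk$, then the covariant derivative of $[g(t),\xi(t)]$ along $[g(t)]$ is $[g(t),\dot\xi(t)]$.

Two unit speed rays $[e^{is\xi}g]$ and $[e^{is\eta}g']$, $s\ge0$, are \emph{asymptotic} if they stay a bounded distance apart. This means that $e^{is\xi}g=h(s)e^{is\eta}g'$ with $h(s)$ in a compact subset of $G$. Given a ray $\gamma$ and $q\in M$, there is a unique ray from $q$ asymptotic to $\gamma$, and we denote its initial velocity by $u_\gamma(q)$.

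For $x\in X$, define a vector field on $M$ by
\[
A_x([g]):=[g,\mu(gx)].
\]
This is well defined because $\mu$ is equivariant. Along a geodesic $\gamma(s)=[e^{is\xi}g]$ we have
\begin{equation}\label{eq:Ax}
\langle A_x(\gamma(s)),\gamma'(s)\rangle=\mu^\xi(e^{is\xi}gx).
\end{equation}
By \eqref{eq:monotone} this is a nondecreasing function of $s$. We refer to this property as the \emph{monotonicity} of $A_x$.

\begin{remark}\label{rem:curl}
At $[g]$, the covariant derivative of $A_x$ is the bilinear form $(\eta,\xi)\mapsto\omega(\xi_X,J\eta_X)$ evaluated at $gx$. It is symmetric if $\omega$ has type $(1,1)$, and then $A_x$ is the gradient of the Kempf--Ness function. In general only its symmetric part has a sign.
\end{remark}

\section{The moment map flow}\label{sec:flow}

In this section we show that the flow converges and that its limit is an invariant of the complex orbit. We write $x(t)$ for the solution of \eqref{eq:flow} with $x(0)=x$.

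\begin{theorem}\label{thm:flow}
For every $x\in X$, the flow line $x(t)$ exists for all $t\ge0$, stays in $Gx$, has finite length, and converges to a stationary point $x_\infty$. If $y\in Gx$, then $y_\infty\in Kx_\infty$. Moreover
\begin{equation}\label{eq:m}
m(x):=|\mu(x_\infty)|=\inf_{g\in G}|\mu(gx)| .
\end{equation}
\end{theorem}

\subsection{Convergence of the flow}

Let $f=\frac12|\mu|^2$, so that $df_x=\omega(\mu(x)_X,\cdot)$. The stationary points of \eqref{eq:flow} are the critical points of $f$. Although \eqref{eq:flow} need not be the gradient flow of $f$, it satisfies
\begin{equation}\label{eq:angle}
\frac{d}{dt}f(x(t))=-|\dot x(t)|^2,\qquad |df_{x(t)}|\le C|\dot x(t)|,
\end{equation}
where $C$ is uniform on compact sets. If $g(t)$ solves
\begin{equation}\label{eq:lift}
\dot gg^{-1}=-i\mu(x(t)),\qquad g(0)=1,
\end{equation}
then $x(t)=g(t)x$. The flow line therefore stays in $Gx$, and $|\mu|$ does not increase along it. By (A1) it is relatively compact and exists for all $t\ge0$.

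By the local normal form of Marle and Guillemin--Sternberg, every point has a chart in which $f$ is real analytic. This fact is purely symplectic (see \cite{Ler}). The \L ojasiewicz inequality \cite{Loj} then gives, for each $z\in X$, constants $c>0$ and $0<\theta<1$ such that
\begin{equation}\label{eq:loj}
|df|\ge c\,|f-f(z)|^\theta\quad\text{near }z.
\end{equation}
The next lemma is the standard consequence, as in \cite{Ler}. Its proof needs only \eqref{eq:angle}.

\begin{lemma}\label{lem:trap}
Let $W$ be a neighborhood of $z\in X$. There is a neighborhood $U$ of $z$ with the following property. Any flow line which starts in $U$, and along which $f\ge f(z)$, has finite length and converges to a point of $W$ at which $f=f(z)$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that the ball $B$ of radius $2\varepsilon$ about $z$ is relatively compact in $W$ and \eqref{eq:loj} holds on $B$. While $x(t)\in B$ and $f(x(t))>f(z)$, the estimates \eqref{eq:angle} and \eqref{eq:loj} give
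\[
-\frac{d}{dt}\big(f(x(t))-f(z)\big)^{1-\theta}\ge c'|\dot x(t)|,\qquad c':=(1-\theta)c/C .
\]
If $f(x(t))$ reaches the value $f(z)$, then the flow line is stationary from that time on. Let $U$ be the set of $x$ with $d(x,z)<\varepsilon$ and $|f(x)-f(z)|^{1-\theta}<c'\varepsilon$. A flow line as in the statement then cannot leave $B$, and its length is less than $\varepsilon$. Its limit lies in $B$ and is stationary, so $f=f(z)$ there by \eqref{eq:loj}.
\end{proof}

\subsection{The distance between two flow lines}

Let $y=hx$. Write $x(t)=g(t)x$ as in \eqref{eq:lift}, and similarly $y(t)=\tilde g(t)x$, where $\dot{\tilde g}\tilde g^{-1}=-i\mu(y(t))$ and $\tilde g(0)=h$. Then $c(t):=[g(t)]$ and $\tilde c(t):=[\tilde g(t)]$ are integral curves of $-A_x$. Write
\[
\tilde g(t)g(t)^{-1}=k(t)e^{i\eta(t)},\qquad\text{so that}\qquad d(c(t),\tilde c(t))=|\eta(t)| .
\]
The following is a version of the distance decreasing formula of Donaldson \cite{Don}. For K\"ahler forms in finite dimensions see \cite[Section 3.3]{HW} and \cite{GRS}.

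\begin{lemma}\label{lem:distance}
With this notation,
\begin{equation}\label{eq:distance}
\frac{d}{dt}\,\frac12|\eta(t)|^2=-\int_0^1\big|\eta(t)_X\big(e^{is\eta(t)}x(t)\big)\big|^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The geodesic from $c(t)$ to $\tilde c(t)$ is $\gamma(s)=[e^{is\eta(t)}g(t)]$, $0\le s\le1$. By the first variation formula, the left side of \eqref{eq:distance} equals
\[
-\langle A_x(\gamma(1)),\gamma'(1)\rangle+\langle A_x(\gamma(0)),\gamma'(0)\rangle .
\]
Now apply \eqref{eq:Ax} and \eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
The flow line has an accumulation point $z$, and $f\ge f(z)$ along it. Lemma~\ref{lem:trap}, applied from a late time, shows that it has finite length and converges.

Let $y\in Gx$. By Lemma~\ref{lem:distance}, $\eta(t)$ is bounded and the right side of \eqref{eq:distance} is integrable in $t$. Choose $t_n\to\infty$ such that this right side tends to $0$, $k(t_n)\to k$, and $\eta(t_n)\to\eta$. In the limit we obtain $\eta_X(x_\infty)=0$. Therefore
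\[
y_\infty=\lim_{n\to\infty}k(t_n)e^{i\eta(t_n)}x(t_n)=ke^{i\eta}x_\infty=kx_\infty .
\]
In particular $|\mu(y)|\ge|\mu(y_\infty)|=|\mu(x_\infty)|$. Since $x_\infty\in\overline{Gx}$, this proves \eqref{eq:m}.
\end{proof}

The function $m$ is $G$-invariant, and it is upper semicontinuous by \eqref{eq:m}. We will also need to know how the limit varies.

\begin{proposition}\label{prop:continuity}
\leavevmode
\begin{enumerate}
\item If $x_n\to x$ and $m(x_n)\ge m(x)$ for all $n$, then $(x_n)_\infty\to x_\infty$, and $m(x_n)=m(x)$ for large $n$.
\item If $y\in\overline{Gx}$ and $m(y)=m(x)$, then $y_\infty\in Kx_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $W$ be any neighborhood of $z=x_\infty$, and let $U$ be an open neighborhood as in Lemma~\ref{lem:trap}. Choose $T$ with $x(T)\in U$. For large $n$ we have $x_n(T)\in U$, and $f\ge\frac12m(x_n)^2\ge f(z)$ along the flow line of $x_n$. So $(x_n)_\infty\in W$ and $m(x_n)=m(x)$.

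For (2), apply (1) to a sequence $g_nx\to y$. The points $(g_nx)_\infty$ lie in the compact set $Kx_\infty$ and converge to $y_\infty$.
\end{proof}

\section{Weights and the optimal destabilizing direction}\label{sec:weights}

Here we compute $m(x)$ from the weights. For $\xi\in\fk$ let
\[
P(\xi):=\{p\in G: e^{is\xi}pe^{-is\xi}\text{ is bounded for }s\ge0\}.
\]
This is a parabolic subgroup which contains the centralizer of $\xi$, and $G=KP(\xi)$.

\begin{theorem}\label{thm:weight}
Let $x\in X$.
\begin{enumerate}
\item For all $\xi\in\fk$ we have $-\lambda(x,\xi)\le m(x)|\xi|$.
\item If $m(x)>0$, then there is a unique unit vector $\xi(x)\in\fk$ with $\lambda(x,\xi(x))=-m(x)$, and $\mu(x_\infty)\in-m(x)\Ad(K)\xi(x)$.
\item If $m(x)>0$, then $\xi(kx)=\Ad_k\xi(x)$ for $k\in K$, and $\xi(px)=\xi(x)$ for $p\in P(\xi(x))$.
\end{enumerate}
\end{theorem}

In the K\"ahler case these statements can be proved by studying the slope of the Kempf--Ness function at infinity \cite{CS,GRS}. We use two lemmas instead. The first says that the weight is a function on the boundary at infinity of $M$. For a unit speed ray $\gamma(s)=[e^{is\xi}g]$, put
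\[
\lambda_x(\gamma):=\lim_{s\to\infty}\langle A_x(\gamma(s)),\gamma'(s)\rangle=\lambda(gx,\xi).
\]

\begin{lemma}\label{lem:rays}
For every ray $\gamma$ and every $q\in M$ we have $\langle A_x(q),u_\gamma(q)\rangle\le\lambda_x(\gamma)$. Asymptotic rays have the same weight.
\end{lemma}

\begin{proof}
We may assume that $\lambda_x(\gamma)<\infty$. Then $|A_x|$ is bounded along $\gamma$, by (A2). Let $\sigma_s$ be the unit speed geodesic from $q$ to $\gamma(s)$, with initial velocity $v_s$ and final velocity $w_s$. Monotonicity gives
\[
\langle A_x(q),v_s\rangle\le\langle A_x(\gamma(s)),w_s\rangle .
\]
As $s\to\infty$ we have $v_s\to u_\gamma(q)$. Also $|w_s-\gamma'(s)|\to0$, by comparing the triangle with vertices $q,\gamma(0),\gamma(s)$ with a Euclidean triangle. This proves the inequality.

If $\tilde\gamma$ is asymptotic to $\gamma$, then $\tilde\gamma'(s)=u_\gamma(\tilde\gamma(s))$, and so $\lambda_x(\tilde\gamma)\le\lambda_x(\gamma)$. Equality follows by symmetry.
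\end{proof}

The second lemma says that an unstable flow line escapes to infinity in $M$ at its limiting speed. The reason is that a flow line of finite length in $X$ lifts to a curve of finite total curvature in $M$.

\begin{lemma}\label{lem:escape}
Suppose that $m=m(x)>0$. Let $c(t)=[g(t)]$ with $g(t)$ as in \eqref{eq:lift}, and let $r(t)=d([1],c(t))$. Then $r(t)/t\to m$ and $\dot r(t)\to m$.
\end{lemma}

\begin{proof}
The speed $|\dot c(t)|=|\mu(x(t))|$ decreases to $m$, so $\limsup r(t)/t\le m$. The covariant acceleration of $c$ has norm $a(t):=|\frac{d}{dt}\mu(x(t))|$. Since $x(t)$ has finite length and is relatively compact,
\[
\kappa(T):=\int_T^\infty a(t)\,dt\longrightarrow0\quad\text{as }T\to\infty .
\]
For any $q\in M$ the function $d(q,\cdot)$ is convex, and it is smooth with unit gradient away from $q$. Hence $\rho(t)=d(q,c(t))$ satisfies
\begin{equation}\label{eq:second}
\ddot\rho(t)\ge-a(t)\quad\text{wherever }\rho(t)>0 .
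\end{equation}
Take $q=c(T)$, with $T$ so large that $\kappa(T)<m$. As $t$ decreases to $T$ we have $\dot\rho(t)\to|\dot c(T)|\ge m$. By \eqref{eq:second}, $\dot\rho\ge m-\kappa(T)>0$ for as long as $\rho$ is positive, and therefore for all $t>T$. So $\liminf r(t)/t\ge m-\kappa(T)$. Letting $T\to\infty$ gives $r(t)/t\to m$.

Now take $q=[1]$. By \eqref{eq:second}, the bounded function $\dot r(t)-\kappa(t)$ is nondecreasing for large $t$. Thus $\dot r(t)$ converges, and its limit must be $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
For (1) we may assume that $|\xi|=1$. Lemma~\ref{lem:rays}, with $\gamma(s)=[e^{is\xi}]$ and $q=[g]$, gives $-|\mu(gx)|\le\lambda(x,\xi)$. Now use \eqref{eq:m}.

For (2), put $m=m(x)$, and for large $t$ write $g(t)=k(t)e^{ir(t)\xi_t}$ with $|\xi_t|=1$. The geodesic $s\mapsto[e^{is\xi_t}]$ reaches $c(t)$ at $s=r(t)$, with velocity $[g(t),\Ad_{k(t)}\xi_t]$. Therefore
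\begin{equation}\label{eq:rdot}
\dot r(t)=-\langle\mu(x(t)),\Ad_{k(t)}\xi_t\rangle=-\mu^{\xi_t}(e^{ir(t)\xi_t}x).
\end{equation}
By monotonicity, $\mu^{\xi_t}(e^{is\xi_t}x)\le-\dot r(t)$ for $0\le s\le r(t)$. Let $\xi$ be an accumulation point of $\xi_t$ as $t\to\infty$. Lemma~\ref{lem:escape} gives $\mu^\xi(e^{is\xi}x)\le-m$ for all $s\ge0$, and so $\lambda(x,\xi)=-m$ by (1). Equation~\eqref{eq:rdot} also gives
\[
\big|\mu(x(t))+m\Ad_{k(t)}\xi_t\big|^2=|\mu(x(t))|^2-2m\dot r(t)+m^2\longrightarrow0 ,
\]
and hence $\mu(x_\infty)\in-m\Ad(K)\xi$.

For uniqueness, let $\xi'$ be any unit vector with $\lambda(x,\xi')=-m$. Let $b$ be the Busemann function of the ray $\gamma(s)=[e^{is\xi'}]$. It is convex and $C^1$, with $b([1])=0$ and $\nabla b=-u_\gamma$. By Lemma~\ref{lem:rays},
\[
\frac{d}{dt}b(c(t))=\langle A_x(c(t)),u_\gamma(c(t))\rangle\le-m ,
\]
so that $b(c(t))\le-mt$. Convexity of $b$ along the geodesic from $[1]$ to $c(t)$ gives $b(c(t))\ge-r(t)\langle\xi',\xi_t\rangle$. Hence $\langle\xi',\xi_t\rangle\ge mt/r(t)$, which tends to $1$. Thus $\xi_t\to\xi'$, and $\xi'=\xi$.

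For (3), the first formula follows from uniqueness and $K$-invariance. If $p\in P(\xi)$, then the rays $[e^{is\xi}]$ and $[e^{is\xi}p]$ are asymptotic, so $\lambda(px,\xi)=\lambda(x,\xi)$. As $m(px)=m(x)$, the second formula also follows from uniqueness.
\end{proof}

\section{The Kempf--Ness correspondence}\label{sec:KN}

We now turn to the zero level of $\mu$. Call $x$ \emph{semistable} if $\overline{Gx}$ meets $\mu^{-1}(0)$, and \emph{polystable} if $Gx$ meets $\mu^{-1}(0)$. For $x,y$ in the set $X^{ss}$ of semistable points, write $x\sim y$ if $\overline{Gx}\cap\overline{Gy}\cap X^{ss}\neq\emptyset$.

\begin{theorem}\label{thm:KN}
\leavevmode
\begin{enumerate}
\item A point $x$ is semistable if and only if $\lambda(x,\xi)\ge0$ for all $\xi\in\fk$. The set $X^{ss}$ is open.
\item The following are equivalent.
\begin{enumerate}
\item The point $x$ is polystable.
\item The point $x$ is semistable and $Gx$ is closed in $X^{ss}$.
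\item We have $\lambda(x,\xi)\ge0$ for all $\xi\in\fk$, and whenever $\lambda(x,\xi)=0$ the curve $e^{is\xi}x$ has an accumulation point in $Gx$ as $s\to\infty$.
\end{enumerate}
\item If $x$ is semistable, then $\overline{Gx}\cap\mu^{-1}(0)=Kx_\infty$. The relation $\sim$ is an equivalence relation, and the inclusion induces a homeomorphism $\mu^{-1}(0)/K\to X^{ss}/\!\sim$.
\end{enumerate}
\end{theorem}

The proof uses the following description of the end of a flow line. The K\"ahler analogue of its second part is due to Chen and Sun \cite{CS}.

\begin{lemma}\label{lem:end}
Let $x\in X$ and $z=x_\infty$.
\begin{enumerate}
\item If $\dim Gx=\dim Gz$, then $z\in Gx$.
\item If $\mu(z)=0$, then there are $y\in Gx$ and $\eta\in\fk$ with $e^{is\eta}y\to z$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fh$ be the Lie algebra of $G_z$, and let $\fm$ be a complex complement to $\fh$ in $\fg$. Let $N$ be a complex complement to $T_z(Gz)$ in $T_zX$. Choose a holomorphic map $\varphi$ from a ball about $0$ in $N$ to $X$, such that $\varphi(0)=z$ and $d\varphi_0$ is the inclusion. Then
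\[
\Psi(\nu,v):=e^\nu\varphi(v)
\]
is a chart near $(0,0)\in\fm\times N$. For $t\ge T$, say, we can write $x(t)=\Psi(\nu(t),v(t))$ with $v(t)\to0$. Each slice $\{v=\text{const}\}$ lies in a $G$-orbit and has dimension $\dim Gz$.

Suppose that $\dim Gx=\dim Gz$. Then the tangent space to the orbit at $x(t)$ equals the tangent space to the slice. Since $\dot x(t)$ is tangent to the orbit, $v(t)$ is constant, and so it is zero. Hence $x(T)\in Gz$, which proves (1).

Now suppose that $\mu(z)=0$. By Lemma~\ref{lem:zeros}, $\fh$ is the complexification of the Lie algebra of $K_z$. The action of the compact group $K_z$ can be linearized holomorphically near $z$, so we may take $N$ to be $K_z$-invariant and $\varphi$ to be $K_z$-equivariant. Being holomorphic, $\varphi$ then intertwines the vector fields generated by $\fh$.

For small $\nu$, the tangent space to $\exp\fm$ at $e^\nu$, translated on the left to the identity, is still complementary to $\fh$. It follows that in the chart $\Psi$ the tangent space to the $G$-orbit at $(\nu,v)$ is $\fm\oplus(\fh\cdot v)$. After increasing $T$ we therefore have $\dot v(t)\in\fh\cdot v(t)$ for $t\ge T$. Every $\fh$-invariant polynomial on $N$ is thus constant along $v(t)$, and equal to its value at $0$.

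By (HM) there is $\eta\in\operatorname{Lie}(K_z)$ with $e^{is\eta}v(T)\to0$. The vector $v(T)$ is then a sum of orthogonal eigenvectors of $i\eta$ with negative eigenvalues, so this curve stays in the ball on which $\varphi$ is defined. The point $y:=\varphi(v(T))$ lies in $Gx$, and $e^{is\eta}y=\varphi(e^{is\eta}v(T))\to z$.
\end{proof}

Orbit dimension is a lower semicontinuous function on $X$. So if each of two orbits lies in the closure of the other, then they have the same dimension. We use this together with Lemma~\ref{lem:end}(1), both here and in Section~\ref{subsec:compare}.

\begin{proof}[Proof of Theorem \ref{thm:KN}]
By Theorem~\ref{thm:flow}, $x$ is semistable if and only if $m(x)=0$. The criterion in (1) now follows from Theorem~\ref{thm:weight}, and openness follows from Proposition~\ref{prop:continuity}(1).

Next we prove (3). If $x$ is semistable and $y\in\overline{Gx}\cap X^{ss}$, then $y_\infty\in Kx_\infty$ by Proposition~\ref{prop:continuity}(2). Since zeros of $\mu$ are stationary, this gives $\overline{Gx}\cap\mu^{-1}(0)=Kx_\infty$. It also shows that $x\sim y$ if and only if $Kx_\infty=Ky_\infty$. The map $x\mapsto x_\infty$ is continuous on $X^{ss}$ by Proposition~\ref{prop:continuity}(1), so it induces a continuous inverse to the map in (3).

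It remains to prove (2).

(a)$\Rightarrow$(b). We may assume that $\mu(x)=0$. Let $y\in\overline{Gx}\cap X^{ss}$. Then $y_\infty\in Kx$, so $x\in\overline{Gy}$ and $\dim Gy=\dim Gx$. Lemma~\ref{lem:end}(1) gives $y_\infty\in Gy$, and hence $y\in Gx$.

(b)$\Rightarrow$(a). The zero $x_\infty$ lies in $\overline{Gx}\cap X^{ss}=Gx$.

(a)$\Rightarrow$(c). The weights are nonnegative by (1). Let $z=gx$ be a zero of $\mu$, and suppose that $\lambda(x,\xi)=0$ with $|\xi|=1$. Let $[e^{is\eta}g]$ be the ray from $[g]$ which is asymptotic to $[e^{is\xi}]$. By Lemma~\ref{lem:rays} we have $\lambda(z,\eta)=0=\mu^\eta(z)$, so $\eta_X(z)=0$ by \eqref{eq:monotone}. Hence $e^{is\xi}x=h(s)e^{is\eta}z=h(s)z$, with $h(s)$ in a compact subset of $G$. This curve has an accumulation point in $Gx$.

(c)$\Rightarrow$(a). By (1), $z=x_\infty$ is a zero of $\mu$. Suppose that $z\notin Gx$, and take $y=gx$ and $\eta$ as in Lemma~\ref{lem:end}(2). Then $\eta\ne0$, so we may assume that $|\eta|=1$, and $\lambda(y,\eta)=\mu^\eta(z)=0$. Let $[e^{is\xi}]$ be the ray from $[1]$ which is asymptotic to $[e^{is\eta}g]$. Then $\lambda(x,\xi)=0$ by Lemma~\ref{lem:rays}, and $e^{is\xi}x=h(s)e^{is\eta}y$ with $h(s)$ in a compact set. Every accumulation point of this curve lies in $Gz$, which is disjoint from $Gx$. This contradicts (c).
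\end{proof}

\section{The stratification}\label{sec:strata}

For $\beta\in\fk$ let
\[
S_\beta:=\{x\in X:\mu(x_\infty)\in\Ad(K)\beta\}.
\]
By Theorem~\ref{thm:flow} these sets are $G$-invariant, and $S_0=X^{ss}$. In this section we show that they are complex submanifolds, and that they do not change when $(\omega,\mu)$ varies in its equivariant cohomology class.

\subsection{Local structure of the strata}

For K\"ahler forms the following is due to Kirwan \cite{Kir}.

\begin{theorem}\label{thm:strata}
Each $S_\beta$ is a locally closed complex submanifold of $X$, possibly with components of different dimensions. The map $x\mapsto x_\infty$ is continuous on $S_\beta$, and
\[
\overline{S_\beta}\subseteq S_\beta\cup\bigcup_{|\beta'|>|\beta|}S_{\beta'} .
\]
\end{theorem}

Suppose that $\beta\ne0$, and let $z$ be a stationary point with $\mu(z)=\beta$. Put $m=|\beta|$ and $\xi=-\beta/m$. Then $\xi_X(z)=0$ and $\lambda(z,\xi)=-m=-m(z)$, so $\xi(z)=\xi$. Linearize near $z$ the action of the compact torus generated by $\xi$. This gives a relatively compact holomorphic chart $D^-\times D^0\times D^+$, a product of balls in the negative, zero and positive eigenspaces of $i\xi$ on $T_zX$. Let $Y:=D^-\times D^0\times\{0\}$.

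\begin{lemma}\label{lem:Y}
A point $y$ sufficiently close to $z$ lies in $Y$ if and only if $y\in S_\beta$ and $\xi(y)=\xi$.
\end{lemma}

\begin{proof}
The field $\xi_X$ vanishes on $D^0$, so $\mu^\xi$ is constant there, with value $-m$. If $y\in Y$, then $e^{is\xi}y$ converges to a point of $D^0$. So $\lambda(y,\xi)=-m$, and $m(y)\ge m$ by Theorem~\ref{thm:weight}(1). For $y$ close to $z$, Proposition~\ref{prop:continuity}(1) gives $m(y)=m$. Then $\xi(y)=\xi$ and $y\in S_\beta$, by Theorem~\ref{thm:weight}(2).

Now suppose that $y\notin Y$, and let $\rho$ be the radius of $D^+$. Along $e^{is\xi}y$, the norm of the $D^+$-component increases to $\rho$, while the other two components stay in their balls. The passage from $\rho/2$ to $\rho$ takes a time which is bounded below, and during this time $|\xi_X|$ is bounded below. By \eqref{eq:monotone} there is $\delta>0$, independent of $y$, with $\lambda(y,\xi)\ge\mu^\xi(y)+\delta$. This is greater than $-m$ when $y$ is close to $z$. So we cannot have both $y\in S_\beta$ and $\xi(y)=\xi$.
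\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
Continuity of the limit follows from Proposition~\ref{prop:continuity}(1). If $x\in\overline{S_\beta}$, then $m(x)\ge|\beta|$ by upper semicontinuity, and in the case of equality the same proposition gives $x\in S_\beta$. This proves the statement about closures.

The stratum $S_0$ is open, so let $\beta\neq0$. The set $S_\beta$ is $G$-invariant, and each orbit in it accumulates at a stationary point $z$ with $\mu(z)=\beta$. It is therefore enough to show that $S_\beta$ is a complex submanifold near such a point. We keep the notation above. Let $P=P(\xi)$, with Lie algebra $\fp$, and let $\fn$ be the sum of the positive eigenspaces of $\ad(i\xi)$, so that $\fg=\fn\oplus\fp$. Consider the holomorphic map
\[
\Theta:\fn\times Y\to X,\qquad\Theta(\nu,y)=e^\nu y .
\]

We claim that $\Theta$ is an immersion at $(0,z)$. The map $\nu\mapsto\nu_X(z)$ sends $\fn$ into the positive eigenspace of $i\xi$, which is complementary to $T_zY$. So it suffices to show that this map is injective. If $kp$ fixes $z$, where $k\in K$ and $p\in P$, then Theorem~\ref{thm:weight}(3) gives $\xi=\xi(kpz)=\Ad_k\xi$, and so $k\in P$. Thus $G_z\subseteq P$, and the claim follows from $\fn\cap\fp=0$.

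By the claim and Lemma~\ref{lem:Y}, $\Theta$ embeds a small neighborhood of $(0,z)$ as a complex submanifold $\Sigma\subseteq S_\beta$. We finish by showing that $\Sigma$ contains a neighborhood of $z$ in $S_\beta$. The map $x\mapsto\xi(x)$ is continuous on $S_\beta$, because $\lambda$ is lower semicontinuous and $\xi(x)$ is unique. It takes values in $\Ad(K)\xi$. So for $x\in S_\beta$ close to $z$ we have $\xi(x)=\Ad_k\xi$, with $k$ close to $1$. Write $k=e^\nu p$, where $\nu\in\fn$ is small and $p\in P$. The point
\[
y:=e^{-\nu}x=pk^{-1}x
\]
is close to $z$ and lies in $S_\beta$, and $\xi(y)=\xi$ by Theorem~\ref{thm:weight}(3). By Lemma~\ref{lem:Y} it lies in $Y$. Hence $x=\Theta(\nu,y)\in\Sigma$.
\end{proof}

\subsection{Comparison of tame structures}\label{subsec:compare}

Call two tame Hamiltonian structures $(\omega,\mu)$ and $(\omega',\mu')$ \emph{equivalent} if $\mu^\xi(x)=\mu'^{\,\xi}(x)$ whenever $\xi_X(x)=0$. This holds if they define the same equivariant cohomology class, i.e.\ if there is a $K$-invariant $1$-form $\tau$ with
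\begin{equation}\label{eq:class}
\omega'=\omega+d\tau,\qquad\mu'^{\,\xi}=\mu^\xi-\tau(\xi_X).
\end{equation}
Primes will denote the objects associated with $(\omega',\mu')$.

\begin{theorem}\label{thm:compare}
Equivalent admissible structures have the same weights, the same strata $S_\beta$, and the same polystable orbits. Moreover $Gx'_\infty=Gx_\infty$ for every $x\in X$.
\end{theorem}

\begin{proof}
Suppose that $\lambda(x,\xi)<\infty$. By (A2), the curve $e^{is\xi}x$ has an accumulation point $y$ as $s\to\infty$. The function $\mu^\xi(e^{is\xi}y)$ is constant, equal to $\lambda(x,\xi)$, so $\xi_X(y)=0$. Therefore
\[
\lambda'(x,\xi)=\mu'^{\,\xi}(y)=\mu^\xi(y)=\lambda(x,\xi).
\]
By symmetry $\lambda'=\lambda$ everywhere. Theorem~\ref{thm:weight} now shows that $m'=m$ and that the strata agree, and Theorem~\ref{thm:KN}(2) shows that the polystable orbits agree.

Let $w=x'_\infty$. Then $w\in\overline{Gx}$ and $m(w)=m'(w)=m'(x)=m(x)$, so $w_\infty\in Kx_\infty$ by Proposition~\ref{prop:continuity}(2). In particular $x_\infty\in\overline{Gw}$. By symmetry $w\in\overline{Gx_\infty}$, and hence $\dim Gw=\dim Gx_\infty=\dim Gw_\infty$. Lemma~\ref{lem:end}(1) gives $w_\infty\in Gw$, so $Gw=Gx_\infty$.
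\end{proof}

\section{Applications}\label{sec:applications}

Theorem~\ref{thm:compare} allows us to compute the invariants of a tame structure from any equivalent K\"ahler structure. We give two instances.

\subsection{Projective manifolds}\label{subsec:proj}

Let $V$ be a unitary representation of $K$, and let $X\subseteq\PP(V)$ be a smooth closed $G$-invariant subvariety. Let $(\omega_{FS},\mu_{FS})$ be the Fubini--Study structure on $X$. The theorem of Kempf and Ness \cite{KN,Kir,Ness} says that its semistable and polystable points are those of geometric invariant theory, and that $\mu_{FS}^{-1}(0)/K$ is homeomorphic to $X\git G$. The strata $S_\beta$ of this structure form the Kirwan--Ness stratification. Theorems~\ref{thm:KN} and~\ref{thm:compare} now give the following.

\begin{corollary}\label{cor:proj}
Let $(\omega,\mu)$ be a tame Hamiltonian structure on $X$ in the equivariant cohomology class of $(\omega_{FS},\mu_{FS})$. Then an orbit contains a zero of $\mu$ if and only if it is GIT polystable, and its closure contains a zero if and only if it is GIT semistable. In either case these zeros form a single $K$-orbit. The space $\mu^{-1}(0)/K$ is homeomorphic to $X\git G$, and the flow \eqref{eq:flow} induces the Kirwan--Ness stratification.
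\end{corollary}

In the setting of the question in \cite{APS}, the assumption on the class is only a normalization.

\begin{corollary}
Let $K\subseteq PU(n+1)$ be compact, and let $(\omega,\mu)$ be any tame Hamiltonian structure on $\PP^n$. There are $a>0$ and a $K$-invariant element $\alpha\in\fk$ such that $(\omega,\mu)$ is equivalent to the K\"ahler structure $(a\omega_{FS},a\mu_{FS}-\alpha)$. The two structures therefore have the same semistable points, polystable orbits and strata, and homeomorphic quotients. If $\alpha=0$, as is always the case for semisimple $K$, then the conclusions of Corollary~\ref{cor:proj} about zeros of $\mu$ and the quotient hold.
\end{corollary}

\begin{proof}
We have $[\omega]=a[\omega_{FS}]$ for some $a\in\R$, and $a>0$ because $\omega$ is positive on a line. By averaging we can write $\omega=a\omega_{FS}+d\tau$ with $\tau$ invariant. The function $\mu^\xi-a\mu_{FS}^\xi+\tau(\xi_X)$ has zero differential, so it equals $-\langle\alpha,\xi\rangle$ for some $\alpha\in\fk$. Equivariance shows that $\alpha$ is invariant. Thus \eqref{eq:class} holds, and Theorems~\ref{thm:KN} and~\ref{thm:compare} apply.
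\end{proof}

\subsection{A non-variational form of King's theorem}\label{subsec:quiver}

Let $Q$ be a finite quiver with vertex set $I$, and denote the head and tail of an arrow $a$ by $h(a)$ and $t(a)$. Fix Hermitian vector spaces $V_j$ for $j\in I$, and let $K=\prod U(V_j)$, with $\langle\xi,\eta\rangle=\tr(\xi^*\eta)$. Let $X$ be the space of representations of the doubled quiver. Its points are the tuples $x=(A,B)$ with $A_a:V_{t(a)}\to V_{h(a)}$ and $B_a:V_{h(a)}\to V_{t(a)}$. Put
\begin{align*}
R_j&=\sum_{h(a)=j}(A_aA_a^*-B_a^*B_a)+\sum_{t(a)=j}(B_aB_a^*-A_a^*A_a),\\
C_j&=\sum_{h(a)=j}A_aB_a-\sum_{t(a)=j}B_aA_a .
\end{align*}
Let $\theta\in\Z^I$, write $\theta(U)=\sum\theta_j\dim U_j$, and assume that $\theta(V)=0$. A representation $W$ is \emph{$\theta$-stable} if $\theta(W)=0$ and $\theta(U)>0$ for every proper nonzero subrepresentation $U$. A direct sum of $\theta$-stable representations is \emph{$\theta$-polystable}. For $c\in\C$ we consider the equations
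\begin{equation}\label{eq:king}
R_j+c\,C_j+\bar c\,C_j^*=\theta_j\id_{V_j},\qquad j\in I .
\end{equation}

We use two known results for $c=0$. King \cite[Section 6]{King} proved that the orbit of $x$ contains a solution if and only if $x$ is $\theta$-polystable. Harada and Wilkin \cite[Theorem 1.3]{HW} proved that the gradient flow of $\sum_j|R_j-\theta_j\id|^2$ starting at any $x$ converges to a representation isomorphic to $\operatorname{Gr}(x)$. Here $\operatorname{Gr}(x)$ is the graded object of the Harder--Narasimhan--Jordan--H\"older filtration of $x$ for the slope $-\theta(U)/\dim U$.

\begin{corollary}
Let $c\in\C$ be arbitrary. The orbit $Gx$ contains a solution of \eqref{eq:king} if and only if $x$ is $\theta$-polystable, and the solution is then unique up to $K$. For every $x\in X$, the flow
\[
\dot x=-\tfrac12\big(R_j+c\,C_j+\bar c\,C_j^*-\theta_j\id\big)_{j\in I}\cdot x ,
\]
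where the dot on the right denotes the action of $\fg$, converges to a representation isomorphic to $\operatorname{Gr}(x)$.
\end{corollary}

\begin{proof}
Let $\omega_0(v,w)=\im\tr(v^*w)$ be the standard K\"ahler form on $X$, and let
\[
\Omega\big((A,B),(A',B')\big)=\sum_a\tr(A_aB'_a-A'_aB_a).
\]
The form $\Omega$ is $G$-invariant, alternating and complex bilinear, so $\Omega(v,Jv)=0$. Hence $\omega_c:=\omega_0+\re(ic\,\Omega)$ is $K$-invariant and tames $J$ for every $c$.

Write $\xi=-iH$ with $H=(H_j)$ Hermitian. Then $\omega_0(\xi x,x)=\sum\tr(H_jR_j)$ and $\Omega(\xi x,x)=-2i\sum\tr(H_jC_j)$. By Lemma~\ref{lem:linear},
\[
\mu_c^\xi(x):=\tfrac12\sum_j\tr\Big(H_j\big(R_j+c\,C_j+\bar c\,C_j^*-\theta_j\id\big)\Big)
\]
defines an admissible structure $(\omega_c,\mu_c)$. The zeros of $\mu_c$ are the solutions of \eqref{eq:king}, and the flow \eqref{eq:flow} is the one in the statement. If $\xi x=0$, then $\mu_c^\xi(x)=-\frac12\sum\theta_j\tr H_j$, which does not depend on $c$. So all of these structures are equivalent to the K\"ahler structure with $c=0$. The result follows from Theorem~\ref{thm:compare}, Lemma~\ref{lem:zeros} and the two results quoted above.
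\end{proof}

\begin{remark}\label{rem:killing}
The map $x\mapsto(C_j)$ is $G$-equivariant. It follows that the vector field $A_x$ for $\omega_c$ is the sum of the gradient of the Kempf--Ness function for $\omega_0$ and the Killing field on $M$ generated by $(c\,C_j(x))_{j\in I}\in\fg$. A Killing field is a gradient only if it is parallel, and here this forces each $c\,C_j(x)$ to be a scalar. So for $c\ne0$ there is no Kempf--Ness function on any orbit where some $C_j$ is not a scalar.
\end{remark}

\end{document}
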